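\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\DMt}{\widetilde{\mathrm{DM}}(k,\mathbb{Z})}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}

\begin{document}
\title{On the Splitting of Tate Milnor-Witt Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fasel and Yang showed that Tate Milnor-Witt motives over a Euclidean field split into elementary blocks of three kinds. We give a short proof, in which linear algebra over two localizations of the Grothendieck-Witt ring replaces the Bockstein spectral sequence.
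\end{abstract}

\maketitle

\section{Introduction}
In this note the base field \(k\) is Euclidean: it is ordered, and its positive elements are squares. Let \(\DMt\) be the category of Milnor-Witt motives (MW-motives, \cite{BCDFO}), with unit \(\Z\), and put \(T_i=\Z(i)[2i]\). As in \cite{FY}, the \emph{Tate} MW-motives form the smallest full subcategory which contains \(T_i\) for all \(i\geq 0\) and is stable under extensions and direct summands. The motives of smooth projective \(\mathbb{G}_m\)-varieties whose fixed points are isolated and rational provide many examples.

Unlike their images in Voevodsky's category, the \(T_i\) have nontrivial extensions, which come from the Hopf element \(\eta:\Z(1)[1]\to\Z\). Write \(\Z/l\eta\) for the cone of \(l\eta\). For \(s>0\) odd, write \(\Z/\mathbf{s}\) for the cone of the endomorphism
\[
\mathbf{s}=1+\epsilon+\cdots+\epsilon^{s-1}\in\mathbf{GW}(k),\qquad \epsilon=-\langle-1\rangle,
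\]
of \(\Z\). After Yang's study \cite{Y2} of the motives which split into copies of \(T_i\) and \(\Z/\eta(i)[2i]\), Fasel and Yang \cite{FY} established the following general result. Our purpose is to prove it by elementary means (see Theorem \ref{main}).

\begin{theorem}[Fasel--Yang]
Any Tate MW-motive over \(k\) is isomorphic to a finite direct sum of motives \(\Z(i)[2i]\), \(\Z/2^t\eta(i)[2i]\) and \(\Z/\mathbf{s}[i]\), with \(i,t\geq 0\) and \(s\) a power of an odd prime.
\end{theorem}

The proof in \cite{FY} rests on the \(\eta\)-Bockstein spectral sequence. It identifies the first differential by means of motivic Steenrod operations, computes every page for the blocks, proves a Leibniz rule on each page, and then adapts a basis of the Chow groups to all the differentials. Later work has produced explicit decompositions for particular varieties from the cellular \(\mathbb{A}^1\)-chain complex of Morel and Sawant \cite{MS}. Liu and Peng treat pure shellable toric varieties \cite{LP1} and wonderful models \cite{LP2}. For flag varieties, Liu and Liu \cite{LL} write the differentials as \(\eta\) times integer matrices and put these in Smith normal form.

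We use Smith normal form in the same way. By itself, however, it only deals with iterated extensions of the \(T_i\), and these are not stable under direct summands (Remark \ref{summand}). To handle summands, we consider the generator \(\delta=1-\langle-1\rangle\) of the fundamental ideal of \(R=\mathbf{GW}(k)\) and invert the set \(S=1+\delta R\). This kills the blocks \(\Z/\mathbf{s}[i]\) and puts \(\delta\) in the Jacobson radical, so that a single induction takes care of both extensions and summands (Proposition \ref{local}). The information lost is detected by a homology theory with values in \(R[\delta^{-1}]=\Z[1/2]\)-modules, and the structure theorem for such modules restores it.

The only motivic input is the standard description of the MW-motivic cohomology of \(k\) recalled in \S\ref{reminders}, and no result of \cite{FY} is used. The induction is modeled on minimal cell structures in topology and on Bondarko's treatment of idempotents for bounded weight structures \cite[\S 5.2]{Bo}. The idea of reading off the odd torsion in a category where \(\eta\) is invertible is already present in \cite{FY}.

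The table below collects the recurring notation.
\[\begin{array}{c|c}
[X,Y]&\textrm{Morphisms in }\DMt\\
C(f)&\textrm{A cone of }f\\
T_i,\ T_i/2^t\eta&\Z(i)[2i],\ \Z/2^t\eta(i)[2i]\\
R,\ \delta,\ S&\mathbf{GW}(k),\ 1-\langle-1\rangle,\ 1+\delta R\\
(-)_S,\ (-)_\delta&\textrm{The result of inverting }S\textrm{, resp. }\delta\\
\H_n(X)&[T_n,X]_\delta
\end{array}\]

\section{Tate Twists and Two Localizations}

\subsection{Reminders on the cohomology of the base field}\label{reminders}
We need three properties of the groups \(\H^{p,q}_{\mathrm{MW}}(k,\Z)=[\Z,\Z(q)[p]]\), for which we refer to \cite[Chapter 3, \S 4 and Chapter 5]{BCDFO}:
\begin{itemize}
\item they vanish if \(p>q\);
\item they vanish if \(q<0\) and \(p\neq q\);
\item the graded ring \(\bigoplus_{q\in\Z}\H^{q,q}_{\mathrm{MW}}(k,\Z)\) is \(\KMW_*(k)\).
\end{itemize}
Moreover, \(\KMW_0(k)=R\), the ideal \(\eta\KMW_1(k)\) is the kernel of the rank, and \(\KMW_{-m}(k)=\mathbf{W}(k)\eta^m\) for \(m>0\) (\cite[\S 3.1]{Mo}).

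Over a Euclidean field, forms are classified by rank and signature. Thus \(\mathbf{W}(k)=\Z\), the kernel of the rank is \(\delta R=\Z\delta\), and
\[
R=\Z\oplus\Z\delta,\qquad \delta^2=2\delta,\qquad \delta\eta=2\eta.
\]
For an odd integer \(s=2m+1\) of either sign, put \(\mathbf{s}=1+m\delta\). This agrees with the earlier definition because \(\epsilon^2=1\) and \(1+\epsilon=\delta\). The map \(s\mapsto\mathbf{s}\) is a multiplicative bijection from the odd integers onto \(S\), and
\[
\mathbf{s}\eta=s\eta,\qquad \mathbf{s}\delta=s\delta.
\]
Since \(\epsilon\) fixes \(\eta\) and \(\delta\), the conventions for permuting twists and shifts only affect signs in what follows.

\begin{lemma}\label{homs}
Let \(i,j\in\Z\) and \(m\geq 0\).
\begin{enumerate}
\item We have
\[
[T_i,T_j[m]]=\begin{cases}R&\text{if \(i=j\) and \(m=0\)},\\ \Z\eta^m\cong\Z&\text{if \(i=j+m\) and \(m>0\)},\\0&\text{if \(i\neq j+m\)}.\end{cases}
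\]
\item Any composite \(T_i[1]\to T_{i+1}\xrightarrow{\eta}T_i[1]\) lies in \(\delta R\). The map \(\rho=[-1]:T_i[1]\to T_{i+1}\) satisfies \(\eta\circ\rho=\pm\delta\) and \(\rho\circ\eta=\pm\delta\).
\item If \(A\) and \(B\) are Tate, then \([B,A]\) is a finitely generated abelian group, and \([T_n,A]=0\) for \(n<0\) and for \(n\gg0\).
\end{enumerate}
\end{lemma}

\begin{proof}
The group in (1) is \(\H^{2q+m,q}_{\mathrm{MW}}(k,\Z)\) with \(q=j-i\). It vanishes if \(q+m>0\). It also vanishes if \(q+m<0\), since then \(q<0\). In the remaining case it is \(\KMW_{-m}(k)\). For (2), note that \([T_i[1],T_{i+1}]=\KMW_1(k)\) and that \(\eta[-1]=[-1]\eta=-\delta\). The properties in (3) hold for the \(T_i\), \(i\geq0\), by (1), and they pass to extensions and summands in each variable.
\end{proof}

\subsection{Inverting \(S\) and inverting \(\delta\)}
Let \(\D\subseteq\DMt\) be the thick subcategory generated by the \(T_i\), \(i\in\Z\). It is a tensor triangulated category whose unit has endomorphism ring \(R\). For a multiplicative subset \(U\subseteq R\), the category with the same objects and with morphism groups \(U^{-1}[X,Y]\) is triangulated, and the functor from \(\D\) to it is exact. This is the central localization of \cite[Theorem 3.6]{Ba}. Taking \(U=S\) and \(U=\{\delta^e\}_{e\geq0}\), we obtain categories \(\D_S\) and \(\D_\delta\), with morphism groups \([X,Y]_S\) and \([X,Y]_\delta\).

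In the first case, we have
\[
R_S/\delta R_S=\Z,\qquad (\Z\eta^m)_S=\Z_{(2)}\eta^m\quad(m>0).
\]
Further, \(\delta\) lies in the Jacobson radical of \(R_S\), since the numerator of \(1+\delta x/\mathbf{s}=(\mathbf{s}+\delta x)/\mathbf{s}\) belongs to \(S\) for any \(x\in R\). In the second case, we have \(R_\delta=\Z[1/2]\), where \(\delta\) becomes \(2\) and \(\mathbf{s}\) becomes \(s\).

\begin{definition}
For \(X\in\D\) and \(n\in\Z\), let \(\H_n(X)\) be the \(\Z[1/2]\)-module \([T_n,X]_\delta\).
\end{definition}

\begin{lemma}\label{loc}
The two localizations have the following properties:
\begin{enumerate}
\item Let \(f,g:B\to A\) be maps of Tate MW-motives. If \(f\) is invertible in \(\D_S\), then so is \(f+\delta g\).
\item There is a natural isomorphism \(\H_n(X)\cong[\Z[n],X]_\delta\). We have \(\H_*(T_n/2^t\eta)=0\), while \(\H_*(T_n)\) and \(\H_*(\Z/\mathbf{s}[n])\) are \(\Z[1/2]\) and \(\Z/s\) respectively, placed in degree \(n\).
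\item A map in \(\D\) is an isomorphism if it is invertible in \(\D_S\) and induces an isomorphism on \(\H_*\).
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The \(R_S\)-algebra \([B,B]_S\) is a finitely generated module by Lemma \ref{homs}(3). By Nakayama's lemma, left and right multiplication by \(1+\delta f^{-1}g\) on it are surjective. So this element is a unit.
\item By Lemma \ref{homs}(2), \(\eta\) is invertible in \(\D_\delta\), and so is \(2\). Hence \(T_n\cong\Z[n]\) and \(T_n/2^t\eta=0\) in \(\D_\delta\). Lemma \ref{homs}(1) gives \(\H_*(T_n)\), and the long exact sequence of the cone gives \(\H_*(\Z/\mathbf{s}[n])\).
\item Let \(K\) be the cone. As it vanishes in \(\D_S\), some \(1+m\delta\) kills \(\mathrm{Id}_K\). As \(\H_*(K)=0\) and \(\Z\) generates \(\D_\delta\) as a thick subcategory, we have \([K,K]_\delta=0\), so some \(\delta^e\) kills \(\mathrm{Id}_K\). These two elements generate the unit ideal of \(R\), whence \(K=0\).\qedhere
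\end{enumerate}
\end{proof}

\section{The Splitting over Euclidean Fields}

\subsection{The splitting after inverting \(S\)}
For classes of objects \(\mathcal{A},\mathcal{B}\) in a triangulated category, let \(\mathcal{A}*\mathcal{B}\) consist of the objects \(X\) which fit in a distinguished triangle \(A\to X\to B\to A[1]\) with \(A\in\mathcal{A}\) and \(B\in\mathcal{B}\). The octahedral axiom makes this operation associative (\cite[Lemme 1.3.10]{BBD}).

\begin{proposition}\label{local}
Any Tate MW-motive is isomorphic in \(\D_S\) to a finite direct sum of motives \(T_i\) and \(T_i/2^t\eta\) with \(i,t\geq0\).
\end{proposition}

\begin{proof}
The whole proof takes place in \(\D_S\). Fix \(N\geq0\). For \(0\leq n\leq N+1\), let \(\T_n\) be the closure of \(\{0,T_n,\ldots,T_N\}\) under extensions and direct summands. Any Tate MW-motive lies in \(\T_0\) for \(N\) large. We show by descending induction on \(n\) that the objects of \(\T_n\) are finite sums of \(T_i\) and \(T_i/2^t\eta\) with \(i\geq n\). This is clear for \(\T_{N+1}=0\).

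Assume it for \(\T_{n+1}\). Put \(\mathcal{F}=\{T_n^{\oplus r}\}_{r\geq0}\) and \(\mathcal{C}=\mathcal{F}*\T_{n+1}\), so that an object \(X\) of \(\mathcal{C}\) sits in a distinguished triangle
\begin{equation}\label{triangle}
T_n^{\oplus r}\xrightarrow{\iota}X\longrightarrow Y\xrightarrow{\partial}T_n^{\oplus r}[1],\qquad Y\in\T_{n+1}.
\end{equation}
The class \(\mathcal{C}\) contains \(0,T_n,\ldots,T_N\). It is therefore enough to prove that its objects split as required, and that it is stable under extensions and summands. Note that Lemma \ref{homs}(1) gives
\begin{equation}\label{vanishing}
[T_n,Y]_S=[T_n,Y[1]]_S=[T_n,T_n[1]]_S=0\qquad\text{for all }Y\in\T_{n+1}.
\end{equation}

\smallskip\noindent\emph{Splitting.} By induction, we can write \(Y=T_{n+1}^{\oplus b}\oplus Y'\) in \eqref{triangle}, where \(Y'\) is a sum of \(T_i\) with \(i\geq n+2\) and of \(T_i/2^t\eta\) with \(i\geq n+1\). We claim that \([Y',T_n[1]]_S=0\). This is immediate from Lemma \ref{homs}(1), except for the summands \(T_{n+1}/2^t\eta\). For these, it follows from the exact sequence
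\[
0=[T_{n+2},T_n[1]]_S\longrightarrow[T_{n+1}/2^t\eta,T_n[1]]_S\longrightarrow\Z_{(2)}\eta\xrightarrow{\pm2^t\eta}\Z_{(2)}\eta^2,
\]
whose last map is injective. Consequently, \(\partial\) is a composite
\begin{equation}\label{boundary}
Y\xrightarrow{\mathrm{proj}}T_{n+1}^{\oplus b}\xrightarrow{M\eta}T_n^{\oplus r}[1]
\end{equation}
for some matrix \(M\) over \(\Z_{(2)}\).

The automorphism \(\mathbf{s}\) of one copy of \(T_{n+1}\) multiplies the corresponding column of \(M\) by \(s\). Using automorphisms of the source and the target, we can thus clear denominators, pass to the Smith normal form over \(\Z\), and then remove the odd factors of the nonzero diagonal entries. Now \(M\eta\) is a direct sum of maps
\[
0\longrightarrow T_n[1],\qquad T_{n+1}\longrightarrow0,\qquad T_{n+1}\xrightarrow{2^t\eta}T_n[1].
\]
Hence \(X\) is the direct sum of \(Y'\) and of copies of \(T_n\), \(T_{n+1}\) and \(T_n/2^t\eta\).

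\smallskip\noindent\emph{Extensions.} By \eqref{vanishing}, the extensions in \(\T_{n+1}*\mathcal{F}\) and in \(\mathcal{F}*\mathcal{F}\) are split. So
\[
\mathcal{C}*\mathcal{C}=\mathcal{F}*(\T_{n+1}*\mathcal{F})*\T_{n+1}\subseteq(\mathcal{F}*\mathcal{F})*(\T_{n+1}*\T_{n+1})=\mathcal{C}.
\]

\smallskip\noindent\emph{Summands.} Suppose that \(X=A\oplus A'\) in \eqref{triangle}. By \eqref{vanishing}, there is an exact sequence
\[
[T_n[1],Y]_S\xrightarrow{\partial_*}R_S^{\oplus r}\xrightarrow{\iota_*}[T_n,X]_S\longrightarrow0.
\]
The image of \(\partial_*\) lies in \(\delta R_S^{\oplus r}\) by \eqref{boundary} and Lemma \ref{homs}(2). Therefore \(\iota\) induces an isomorphism
\[
\Z^{\oplus r}\cong[T_n,X]_S/\delta=[T_n,A]_S/\delta\ \oplus\ [T_n,A']_S/\delta.
\]
The two groups on the right are then free abelian, say of ranks \(a\) and \(r-a\). Lift a basis of each to obtain maps \(u:T_n^{\oplus a}\to A\) and \(u':T_n^{\oplus(r-a)}\to A'\). As \(\iota_*\) is onto, we have \(u\oplus u'=\iota\circ G\) for some \(r\times r\) matrix \(G\) over \(R_S\). By construction \(G\) is invertible modulo \(\delta\), and hence invertible, since \(\delta\) is in the Jacobson radical. It follows that
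\[
C(u)\oplus C(u')\cong C(\iota)\cong Y.
\]
Thus \(C(u)\in\T_{n+1}\), and the triangle of \(u\) shows that \(A\in\mathcal{C}\).
\end{proof}

\subsection{The integral splitting}

\begin{theorem}\label{main}
Any Tate MW-motive \(A\) is isomorphic in \(\DMt\) to a finite direct sum of motives \(T_i\), \(T_i/2^t\eta\) and \(\Z/\mathbf{s}[i]\), with \(i,t\geq0\) and \(s\) a power of an odd prime.
\end{theorem}

\begin{proof}
Proposition \ref{local} provides a finite sum \(B\) of motives \(T_i\) and \(T_i/2^t\eta\) and, after clearing a denominator, a map \(f:B\to A\) in \(\D\) which is invertible in \(\D_S\). By Lemma \ref{homs}(3), \(\H_*(A)\) is a finitely generated \(\Z[1/2]\)-module concentrated in nonnegative degrees. We first adjust \(f\) to account for its free part, and then add blocks to account for its torsion.

\smallskip\noindent\emph{The free part.} For \(X\) Tate, let \(L_n(X)\) be the image of \([T_n,X]\) in \(\H_n(X)\otimes\mathbb{Q}=\H_n(X)_S\). It is a free abelian group of finite rank, on which \(\delta\) acts as \(2\) and \(\mathbf{s}\) as \(s\). Since localization is exact, we have
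\begin{align*}
L_n(X)\otimes\Z[1/2]&=\H_n(X)/\mathrm{torsion},\\
L_n(X)\otimes\Z_{(2)}&=\mathrm{Im}\big([T_n,X]_S\to([T_n,X]_S)_\delta\big).
\end{align*}
The second formula shows that \(L_n(f)\otimes\Z_{(2)}\) is an isomorphism. So \(L_n(f)\) is given by a square integer matrix with odd determinant. The reduction \(\mathrm{GL}_r(\Z)\to\mathrm{GL}_r(\Z/2)\) is onto, its target being generated by elementary matrices. Hence there are homomorphisms \(\psi_n:L_n(B)\to L_n(A)\) such that each \(L_n(f)+2\psi_n\) is an isomorphism.

By Lemma \ref{loc}(2), the inclusions of the summands \(T_n\) of \(B\) form a basis of \(L_n(B)\). Lift their images under \(\psi_n\) to \([T_n,A]\). Together with the zero maps on the summands \(T_i/2^t\eta\), these lifts define a map \(g:B\to A\) with \(L_n(g)=\psi_n\) for all \(n\). Replace \(f\) by \(f+\delta g\), which is still invertible in \(\D_S\) by Lemma \ref{loc}(1). Now every \(L_n(f)\) is an isomorphism. As \(\H_n(B)\) is torsion-free, the first formula shows that \(f\) maps it isomorphically onto a complement of the torsion in \(\H_n(A)\).

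\smallskip\noindent\emph{The torsion.} Decompose the torsion of each \(\H_n(A)\cong[\Z[n],A]_\delta\) into cyclic groups \(\Z/s\), with \(s\) a power of an odd prime. As \(\delta\) acts invertibly, each of these has a generator represented by a map \(x:\Z[n]\to A\) in \(\D\). Some power \(\delta^e\) kills \(\mathbf{s}x\). After replacing \(x\) by \(\delta^ex\), which is still a generator, we have \(\mathbf{s}x=0\). So \(x\) extends to a map \(\Z/\mathbf{s}[n]\to A\), which identifies \(\H_*(\Z/\mathbf{s}[n])\) with the chosen cyclic group by Lemma \ref{loc}(2).

Let \(h:P\to A\) be the sum of these finitely many maps. Then
\[
(f,h):B\oplus P\longrightarrow A
\]
induces an isomorphism on \(\H_*\). It is also invertible in \(\D_S\), where \(P\) vanishes. By Lemma \ref{loc}(3), it is an isomorphism.
\end{proof}

\begin{remark}\label{summand}
For \(A=\Z/3\eta\), we can take \(B=\Z/\eta\), and \(\H_*(A)\) is \(\Z/3\) in degree \(0\). The proof then returns the decomposition \(\Z/3\eta\cong\Z/\eta\oplus\Z/\mathbf{3}\) noticed in \cite{FY}. The summand \(\Z/\mathbf{3}\) is nonzero, but its image in Voevodsky's category vanishes because \(\mathbf{3}\) has rank one. It is therefore not an iterated extension of the \(T_i\). This is why \(S\) has to be inverted in Proposition \ref{local}.
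\end{remark}

\end{document}
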